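\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cto}{C^2(\omega)}
\newcommand{\aaq}{\mathtt{aa}}
\newcommand{\CAA}{C(\aaq)}
\newcommand{\ctoaa}{C^2(\omega,\aaq)}
\newcommand{\Lw}{\mathcal{L}^2_\omega}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\AD}{\mathrm{AD}}

\title{Measurability of $\omega_1$ in the inner model $C^2(\omega)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magidor and V\"a\"an\"anen introduced the inner model $\cto$, built with second order quantifiers over countable sets. From a Woodin limit of Woodin cardinals they proved that $\omega_1^V$ is Mahlo in $\cto$, and they asked whether it is measurable there. We show that it is, and that the club filter is a witness. By way of Mitchell's sharp for the Chang model, the hypothesis can be lowered to $\omega+1$ Woodin cardinals. No finite number of Woodin cardinals suffices. We also show, from large cardinals, that every uncountable regular cardinal is Mahlo in $\cto$, and that those above the continuum are ineffable there. Whether they are all measurable remains open.
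\end{abstract}

\section{Introduction}

Let $\Lw$ be second order logic with the relation variables ranging over the countable relations on the domain, where both ``relation'' and ``countable'' are meant in the sense of $V$. Carrying out G\"odel's construction of $L$ with $\Lw$ in place of first order logic produces the inner model $\cto$ of Magidor and V\"a\"an\"anen \cite{MV}. It is one of the models $C(\mathcal L)$ of \cite{KMV1}. Another is $\CAA$, which comes from stationary logic. Under large cardinal assumptions every uncountable regular cardinal is measurable in $\CAA$ \cite{KMV2}, and $\CAA$ satisfies GCH \cite{GoS}.

The measures of $\CAA$ are club filters. They belong to the model because the quantifier $\aaq$ asks directly whether a set contains a club. The logic $\Lw$ has no such quantifier, and much less has been known about large cardinals in $\cto$. Theorem 2.9 of \cite{MV} says that $\omega_1^V$ is strongly Mahlo in $\cto$ if there is a Woodin limit of Woodin cardinals. Weak compactness and measurability are left open there. Our main result, Theorem~\ref{main}, strengthens the conclusion and weakens the hypothesis:

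\begin{quote}
\emph{If there are $\omega+1$ Woodin cardinals, then the restriction to $\cto$ of the club filter on $\omega_1^V$ belongs to $\cto$ and is a normal measure there.}
\end{quote}

\noindent Here ``$\omega+1$ Woodin cardinals'' means infinitely many, with one more above them. Finitely many do not even make $\omega_1^V$ a limit cardinal of $\cto$ (Theorem~\ref{sharp}). So, counted in Woodin cardinals, the hypothesis is at most one away from optimal.

Section~\ref{model} contains the basic observation. In Solovay's proof that $\AD$ makes $\omega_1$ measurable, a set contains a club just in case player I wins a certain game. Strategies are countable objects, so $\Lw$ can say that I wins, although the strategy need not lie in $\cto$. What remains is to show that these games are determined.

Section~\ref{chang} does this in two ways. The first keeps the hypothesis of \cite{MV} and uses only Woodin's stationary tower methods. The second starts from $\omega+1$ Woodin cardinals and rests on Mitchell's theorem on the Chang model \cite{Mi}. It gives full $\AD$ in the Chang model. Woodin had obtained this from a proper class of Woodin limits of Woodin cardinals \cite{W}, and Gappo and Sargsyan from a hod mouse with a Woodin limit of Woodin cardinals \cite{GaS}. We have not seen the version with $\omega+1$ Woodin cardinals stated, but it should be regarded as a corollary of Mitchell's work. Mitchell himself remarks that a class of Woodin cardinals makes the theory of his sharp forcing invariant \cite[Section 1.1]{Mi}.

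The result one would most like is that every uncountable regular cardinal is measurable in $\cto$. We can neither prove nor refute this. Section~\ref{other} contains what we can prove about cardinals above $\omega_1^V$.

\section{The inner model $\cto$.}\label{model}

We work in ZFC, and $\omega_1$ means $\omega_1^V$ unless we say otherwise. We write $\CM$ for the Chang model, the least inner model of ZF containing all countable sequences of ordinals.

The model $\cto$ is the union of a hierarchy $(J'_\alpha)$, indexed by limit ordinals and defined simultaneously with a predicate $\Tr$. This predicate records which $\Lw$-formulas with parameters in $J'_\alpha$ hold in $(J'_\alpha,\in,\Tr\restriction\alpha)$. The level $J'_{\alpha+\omega}$ is the closure of $J'_\alpha\cup\{J'_\alpha\}$ under the functions rudimentary in $\Tr$, and unions are taken at limits. The model $\ctoaa$ is obtained in the same way from $\Lw(\aaq)$, the extension of $\Lw$ by the quantifier $\aaq$. We need two facts from \cite[Section 2]{MV}.

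\begin{enumerate}
\item[(F1)] $\cto$ is a model of ZFC. It contains the $\Lw$-theory, with parameters, of each $J'_\alpha$, and hence every $\Lw$-definable subset of $J'_\alpha$.
\item[(F2)] The construction gives the same result in $\CM$ as in $V$. Thus $\cto$ is definable in $\CM$ without parameters, and $\cto\subseteq\mathrm{HOD}^{\CM}$.
\end{enumerate}

The results of this section use the following hypothesis, which we derive from large cardinals in Section~\ref{chang}.

\begin{enumerate}
\item[(D)] Every set of reals that is ordinal definable in $\CM$ from a real is determined.
\end{enumerate}

Let $\WO$ be the set of reals coding well-orders of subsets of $\omega$. For $x\in\WO$ let $|x|$ be the order type coded by $x$. Every real $x$ codes a sequence of reals $(x_n)_{n<\omega}$ in a fixed recursive way.

\begin{definition}
Let $A\subseteq\omega_1$. In the \emph{Solovay game} $G(A)$, players I and II alternate digits to produce reals $x$ and $y$, respectively. If some entry of the list $x_0,y_0,x_1,y_1,\ldots$ is not in $\WO$, then the player who produced the first such entry loses. Otherwise I wins if and only if $\sup_n\max(|x_n|,|y_n|)\in A$.
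\end{definition}

The next lemma is Solovay's (see \cite[Section 28]{Ka}). We include the proof.

\begin{lemma}\label{solovay}
If I has a winning strategy in $G(A)$, then $A$ contains a club. If II has one, then $\omega_1\setminus A$ contains a club. Hence, if $G(A)$ is determined, then $A$ contains a club if and only if I has a winning strategy.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy for I, and let $\sigma(y)$ be its response to $y$. For $n<\omega$ and $\beta<\omega_1$ put
$$B_{n,\beta}=\{\sigma(y)_n:\ y_m\in\WO\text{ and }|y_m|\le\beta\text{ for all }m<n\}.$$
This set is analytic. It is contained in $\WO$, since otherwise I would produce the first bad entry in some play according to $\sigma$. By the boundedness theorem there is $f(\beta)<\omega_1$ such that $|z|<f(\beta)$ for all $z\in\bigcup_nB_{n,\beta}$.

Let $\xi<\omega_1$ be a limit ordinal closed under $f$. Choose $y$ so that the ordinals $|y_n|$ are below $\xi$ and cofinal in $\xi$. Then $|\sigma(y)_n|<\xi$ for all $n$, so the supremum in this play is $\xi$. As $\sigma$ is winning, $\xi\in A$. Such $\xi$ form a club.

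The argument for II is the same, with the roles of $x$ and $y$ exchanged and ``$m\le n$'' in place of ``$m<n$''. The last assertion holds because any two clubs meet.
\end{proof}

\begin{lemma}\label{express}
There is an $\Lw$-sentence $\Phi$ such that, for every $A\subseteq\omega_1$,
$$(\omega_1,<,A)\models\Phi\iff\text{I has a winning strategy in }G(A).$$
\end{lemma}

\begin{proof}
The set $\omega$ is definable in $(\omega_1,<)$. Addition and multiplication on $\omega$ are the unique countable relations that satisfy their recursion equations. We can therefore quantify over all reals and all strategies of $V$, as relations on $\omega$, and make arithmetical statements about them.

The statement ``$x\in\WO$ and $|x|=\xi$'' says that some countable binary relation is an isomorphism between the order coded by $x$ and the predecessors of $\xi$. So it is an $\Lw$-formula in $x$ and $\xi$. Moreover, $x\in\WO$ if and only if this formula holds for some $\xi<\omega_1$. The winning condition of $G(A)$ is built from these formulas, $<$ and $A$ by quantifying over ordinals and natural numbers. Let $\Phi$ say that there is a strategy $\sigma$ such that, for all $y$, the play $(\sigma(y),y)$ is won by I.
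\end{proof}

\begin{theorem}\label{measure}
Assume \textup{(D)}. Then
$$U=\{A\in\mathcal P(\omega_1)\cap\cto: A\text{ contains a club}\}$$
belongs to $\cto$, and it is a normal measure on $\omega_1^V$ in $\cto$.
\end{theorem}

\begin{proof}
Suppose $A\in\mathcal P(\omega_1)\cap\cto$. By (F2), the payoff set of $G(A)$ is ordinal definable in $\CM$. So $G(A)$ is determined. By Lemmas~\ref{solovay} and~\ref{express}, exactly one of $A$ and $\omega_1\setminus A$ is in $U$, and
$$A\in U\iff(\omega_1,<,A)\models\Phi.$$

Choose $\alpha$ such that $\mathcal P(\omega_1)\cap\cto\subseteq J'_\alpha$. Relativize the quantifiers of $\Phi$ to $\omega_1$ and treat $A$ as a free first order variable. The resulting $\Lw$-formula defines $U$ over $J'_\alpha$ from the parameter $\omega_1$. By (F1), $U\in\cto$.

In $V$ the club filter is non-principal and closed under countable intersections and diagonal intersections. Hence, in $\cto$, the ultrafilter $U$ is non-principal, $\omega_1^V$-complete and normal.
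\end{proof}

Magidor and V\"a\"an\"anen conjecture that large cardinals imply $\CAA\subseteq\cto$. Applying the two lemmas repeatedly gives an initial part of this inclusion, even for $\ctoaa$.

\begin{theorem}\label{eliminate}
Assume \textup{(D)}. There is a recursive translation $\varphi\mapsto\varphi^*$ of $\Lw(\aaq)$ into $\Lw$ such that $\varphi$ and $\varphi^*$ are equivalent in every structure $(\omega_1,<,R_1,\ldots,R_k)\in\cto$. Consequently, the levels of $\CAA$ and of $\ctoaa$ with index below $((\omega_1^V)^+)^{\cto}$ are elements of $\cto$.
\end{theorem}

\begin{proof}
The translation commutes with all logical operations except $\aaq$. Suppose $\psi^*$ has been defined and $\varphi$ is $\aaq\,s\,\psi(s)$. Fix a structure $\mathfrak A$ as in the statement and an assignment for the free variables of $\varphi$. Let
$$A=\{\xi<\omega_1:\mathfrak A\models\psi^*(\{\eta:\eta<\xi\})\}.$$
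The countable ordinals form a club in $\mathcal P_{\omega_1}(\omega_1)$, so $\varphi$ holds if and only if $A$ contains a club. The assignment is hereditarily countable and can be coded by a real. Thus $A$ is ordinal definable in $\CM$ from a real, and $G(A)$ is determined. So we can let $\varphi^*$ be $\Phi$, with the above definition substituted for $A$.

Now consider a structure in $\cto$, of finite vocabulary, whose cardinality in $\cto$ is at most $\omega_1^V$. If the cardinality is $\omega_1^V$, copy the structure onto $\omega_1$ by a bijection in $\cto$ and apply the translation. If it is smaller, the structure is countable in $V$, and $\aaq\,s\,\psi(s)$ just says that $\psi$ holds of the whole domain.

Apply (F1) to a level containing all transitive structures of this size. It shows that the function assigning to each of them its $\Lw(\aaq)$-theory, with parameters, is an element of $\cto$. Using this function, $\cto$ can carry out the recursions defining $\CAA$ and $\ctoaa$ for as long as the levels have cardinality at most $\omega_1^V$.
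\end{proof}

\section{The Chang model $\CM$.}\label{chang}

Let $\lambda$ be a limit of Woodin cardinals. By a \emph{small} extension we mean a generic extension by a forcing of size less than $\lambda$. If $H\subseteq\Col(\omega,<\!\lambda)$ is generic over $V$, we call
$$\R^*=\bigcup_{\alpha<\lambda}\R\cap V[H\restriction\alpha]$$
a set of \emph{symmetric reals} over $V$. The collapse absorbs small forcing. So a $\Col(\omega,<\!\lambda)$-extension of a small extension of $V$ is also a $\Col(\omega,<\!\lambda)$-extension of $V$, with the same symmetric reals. Woodin cardinals above the size of a forcing remain Woodin after it.

We use three results of Woodin on the countable stationary tower $\mathbb Q_{<\delta}$; see \cite[Chapters 2 and 3]{L} and \cite{St2}.

\begin{enumerate}
\item[(T1)] If $\delta$ is Woodin and $G\subseteq\mathbb Q_{<\delta}$ is generic, then the generic ultrapower $j:V\to M$ is well-founded, and $M$ is closed under countable sequences in $V[G]$.
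\item[(T2)] If moreover $\delta$ is a limit of Woodin cardinals, then in a further extension there is a $V$-generic $H\subseteq\Col(\omega,<\!\delta)$ such that $V[H]$ and $V[G]$ have the same countable sequences of ordinals. (This is worked out in the proof of \cite[Theorem 2.9]{MV}.)
\item[(T3)] If $\lambda$ is the supremum of $\omega$ Woodin cardinals and there is a Woodin cardinal above $\lambda$, then in some generic extension there is an elementary $j:V\to M^*$ such that $M^*$ is transitive and $\R\cap M^*$ is a set of symmetric reals over $V$.
\end{enumerate}

In (T3), the model $M^*$ is the direct limit of the ultrapowers at the $\omega$ Woodin cardinals. It is well-founded because it embeds into the ultrapower at the Woodin cardinal above them.

We also use the following standard form of Woodin's tree production lemma.

\begin{lemma}[Woodin]\label{tpl}
Let $\lambda$ be a limit of Woodin cardinals, $\varphi(x,y)$ a formula and $r$ a real. Suppose:
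\begin{enumerate}
\item[(a)] If $V[g]$ and $V[g][h]$ are successive small extensions and $x\in\R\cap V[g]$, then they agree about $\varphi(x,r)$.
\item[(b)] If $\delta<\lambda$ is Woodin, $G$ and $M$ are as in \textup{(T1)}, and $x\in\R\cap V[G]$, then $M$ and $V[G]$ agree about $\varphi(x,r)$.
\end{enumerate}
Then $\{x\in\R:\varphi(x,r)\}$ is determined.
\end{lemma}

\begin{proof}
By the tree production lemma \cite[Section 4]{St2}, the set is $\delta$-universally Baire for every Woodin $\delta<\lambda$. As $\lambda$ is a limit of Woodin cardinals, it is homogeneously Suslin by theorems of Martin--Steel and Woodin, and so it is determined by Martin's theorem; see \cite{St2}.
\end{proof}

We first verify (D) under the hypothesis used in \cite{MV}. The argument is a routine use of Woodin's methods.

\begin{theorem}\label{wlw}
If there is a Woodin limit of Woodin cardinals, then \textup{(D)} holds.
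\end{theorem}

\begin{proof}
Let $\lambda$ be such a cardinal. Given a formula $\psi$ and a real $r$, let $\varphi(x,r)$ be the statement ``$\CM\models\psi(x,r)$''.

Take $G$, $M$ and $H$ as in (T1) and (T2), with $\delta=\lambda$. Then $\CM^M=\CM^{V[G]}=\CM^{V[H]}$. By elementarity and the homogeneity of the collapse, for every real $x$,
$$\varphi(x,r)\iff\ \Vdash_{\Col(\omega,<\lambda)}\varphi(\check x,\check r).$$
This equivalence holds in each small extension too, since $\lambda$ is still a Woodin limit of Woodin cardinals there. By absorption, condition (a) of Lemma~\ref{tpl} follows. Condition (b) holds because $M$ and $V[G]$ have the same Chang model. So every set of reals definable in $\CM$ from a real is determined.

It remains to allow ordinal parameters. Suppose some undetermined set of reals is ordinal definable in $\CM$ from $r$. Since $\CM$ contains all reals, it computes correctly which of its games are determined. Take the first undetermined set in the canonical well-order of the sets ordinal definable in $\CM$ from $r$. This set is definable in $\CM$ from $r$ alone, a contradiction.
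\end{proof}

Theorems~\ref{measure} and~\ref{wlw} already answer the question of \cite{MV} under its original hypothesis. To lower the hypothesis we use the following theorem. It consists of special cases of clauses 3 and 1 of Definition 1.3 of \cite{Mi}, which hold by part 2 of the Main Theorem of that paper.

\begin{theorem}[Mitchell \cite{Mi}]\label{mitchell}
Suppose there is an extender model $L(\R)[\mathcal E]$ which contains all reals and has an extender of length $\kappa^{+\omega_1}$, where $\kappa$ is its critical point and cardinals are computed in that model. Then:
\begin{enumerate}
\item If $V'\supseteq V$ is a model of \textup{ZF} with the same reals as $V$, then $\CM^{V'}$ and $\CM^V$ satisfy the same sentences.
\item There is a closed unbounded class $I$ such that any two limit points of $I$ of uncountable cofinality satisfy the same formulas in $\CM$. The class $I$ consists of the critical points arising when one extender of a mouse of cardinality $2^{\aleph_0}$ is iterated through the ordinals.
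\end{enumerate}
\end{theorem}

Our plan is to find a model as in Mitchell's hypothesis that satisfies $\AD$, and to regard $V$ as an outer model of it.

For a transitive set $a$, let $\M(a)$ be the least sound, iterable, active premouse over $a$ with the following property: below the critical point of its last extender, it has a total extender of length at least $\kappa^{+\omega_1}$. Here $\kappa$ is the critical point of that total extender, and cardinals are computed in the premouse. For a set of reals $\sigma$ we write $\M(\sigma)$ for $\M(V_\omega\cup\sigma)$. We need the following standard facts; see \cite{MS} for the construction, \cite{St1} for mice over sets of reals, and \cite{Z} for mice below a strong cardinal.

\begin{enumerate}
\item[(M1)] If $\delta$ is Woodin and $a\in V_\delta$, then $\M(a)$ exists. It is reached by the fully backgrounded construction over $a$.
\item[(M2)] $\M(a)$ is unique, and each of its elements is definable over it from finitely many elements of $a$.
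\item[(M3)] The statement ``$\mathcal N=\M(a)$'' is absolute between $V$ and any inner model of ZFC containing $\mathcal N$. The same holds with a generic extension in place of $V$.
\item[(M4)] Iterating the last extender of $\M(\R)$ out of the universe leaves an inner model $W=L(\R)[\mathcal E]$ of $\mathrm{ZF}+\mathrm{DC}$. This model is as in the hypothesis of Theorem~\ref{mitchell}, and its sets of reals all lie in $\M(\R)$.
\end{enumerate}

We recall the reason for (M3). Apart from iterability, the statement is first order over $\mathcal N$. These mice lie below the sharp for a strong cardinal, so only linear iterations matter. Once $\mathcal N$ has been collapsed to be countable, its iterability is therefore a $\Pi^1_2$ property of a code, and Shoenfield's theorem applies.

\begin{lemma}\label{adw}
If there are $\omega+1$ Woodin cardinals, then $W\models\AD$.
\end{lemma}

\begin{proof}
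Let $\lambda$ be the supremum of the first $\omega$ Woodin cardinals. The Woodin cardinal above $\lambda$ survives small forcing and $\Col(\omega,<\!\lambda)$. So by (M1) all the mice mentioned below exist. Fix a formula $\psi$ and a real $r$, and let $\varphi(x,r)$ be the statement ``$\M(\R)\models\psi(x,r)$''.

\begin{claim}
Let $V[g]$ be a small extension, $x\in\R\cap V[g]$, and $\R^*$ a set of symmetric reals over $V[g]$. Then
$$V[g]\models\varphi(x,r)\iff\M(\R^*)\models\psi(x,r).$$
\end{claim}

The mouse on the right is computed in the collapse extension $V[g][H]$ that gives rise to $\R^*$. By the homogeneity of the collapse, the truth value of the right side does not depend on $H$. So we may take $\R^*=\R\cap M^*$, where $j:V[g]\to M^*$ is given by (T3) in $V[g]$.

By elementarity, the left side holds if and only if $\M(\R^*)^{M^*}\models\psi(x,r)$. Both $M^*$ and $V[g][H]$ are inner models of a common generic extension. By (M2) and (M3) they have the same $\M(\R^*)$. This proves the Claim.

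Symmetric reals over $V[g][h]$ are also symmetric reals over $V[g]$. Applying the Claim to both models gives condition (a) of Lemma~\ref{tpl}. In condition (b), the models $M$ and $V[G]$ have the same reals. By (M2) and (M3) they have the same $\M(\R)$, so (b) holds as well.

Thus every set of reals definable over $\M(\R)$ from a real is determined. By (M2) and (M4), this covers every set of reals in $W$. Winning strategies are reals, so they lie in $W$.
\end{proof}

\begin{theorem}\label{adchang}
If there are $\omega+1$ Woodin cardinals, then $\CM\models\AD$. In particular \textup{(D)} holds.
\end{theorem}

\begin{proof}
Let $g\subseteq\Col(\omega_1,\R)$ be generic over $V$. This partial order is the same in $W$ as in $V$, and it is countably closed. Both models satisfy DC, so it adds no countable sequence of ordinals to either. Hence
$$\CM^{V[g]}=\CM^V\qquad\text{and}\qquad\CM^{W[g]}=\CM^W\subseteq W.$$
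The model $\CM^W$ contains all reals, so by Lemma~\ref{adw} it satisfies $\AD$.

The reals are well-ordered in $W[g]$, so $W[g]\models\mathrm{ZFC}$. Its inner model $W$ shows that $W[g]$ satisfies the hypothesis of Theorem~\ref{mitchell}. Moreover, $V[g]$ is an outer model of $W[g]$ with the same reals. Applying part 1 of that theorem in $W[g]$, with $V'=V[g]$, we get
$$\CM^V=\CM^{V[g]}\equiv\CM^{W[g]}=\CM^W.$$
Therefore $\CM^V\models\AD$. Since $\CM^V$ contains all reals, its winning strategies are winning in $V$, and (D) follows.
\end{proof}

We have reached the main result.

\begin{theorem}\label{main}
If there are $\omega+1$ Woodin cardinals, then $\omega_1^V$ is measurable in $\cto$. The restriction of the club filter to $\cto$ is a normal measure witnessing this.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{measure} and~\ref{adchang}.
\end{proof}

The hypothesis cannot be weakened much. The following argument is the one in \cite[Theorem 2.3]{MV}, applied in a different model.

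\begin{theorem}\label{sharp}
Let $n<\omega$, and suppose $V=M_n$, the canonical inner model with $n$ Woodin cardinals. Then $\omega_1^V=\omega_1^{\cto}$. So no finite number of Woodin cardinals implies that $\omega_1^V$ is inaccessible in $\cto$.
\end{theorem}

\begin{proof}
By \cite{St0}, the reals of $M_n$ have a lightface projective well-order $<^*$. Call a sequence of reals \emph{initial} if it lists an initial segment of $<^*$ in increasing order. This is an $\Lw$-property of the sequence. By (F1), the union $s$ of all initial sequences in $\cto$ belongs to $\cto$.

Suppose some real is not listed by $s$. The $<^*$-least such real is $\Lw$-definable from $s$, so it lies in $\cto$. Appending it to $s$ gives a longer initial sequence in $\cto$, a contradiction. So $\cto$ contains every real, and it computes $\omega_1$ correctly.
\end{proof}

\section{Cardinals above $\omega_1$.}\label{other}

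The second open question of \cite{MV} asks whether large cardinals make every uncountable regular cardinal strongly Mahlo in $\cto$. A positive answer can be read off from another result of that paper.

\begin{theorem}\label{mahlo}
If there is a proper class of Woodin limits of Woodin cardinals, then every uncountable regular cardinal $\kappa$ is strongly Mahlo in $\cto$.
\end{theorem}

\begin{proof}
Under this hypothesis $\kappa$ is measurable in $\ctoaa$, by \cite[Corollary 2.19]{MV}. So it is strongly Mahlo there. Strong Mahloness passes down to inner models of ZFC, and $\cto\subseteq\ctoaa$.
\end{proof}

Above the continuum, Mitchell's indiscernibles give a stronger conclusion from a weaker hypothesis.

\begin{theorem}\label{ineffable}
Suppose there is a Woodin cardinal. Then all cardinals $\kappa>2^{\aleph_0}$ of uncountable cofinality satisfy the same formulas in $\cto$, and they are ineffable in $\cto$.
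\end{theorem}

\begin{proof}
By (M1) and (M4), Theorem~\ref{mitchell} applies. Let $(\kappa_\nu)$ be the increasing enumeration of the class $I$ given there. The $\nu$th iterate of a mouse of size $2^{\aleph_0}$ has size at most $2^{\aleph_0}\cdot|\nu|$. So if $\kappa>2^{\aleph_0}$ is a cardinal, then $\nu\le\kappa_\nu<\kappa$ for all $\nu<\kappa$, and $\kappa$ is a limit point of $I$. The first assertion now follows from Theorem~\ref{mitchell}(2) and (F2).

For the second, it suffices to find one such cardinal that is ineffable in $\cto$. Let $\kappa$ be measurable, and let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. As $M$ is closed under countable sequences, $(\cto)^M=\cto$ by (F2).

Suppose $\vec A=(A_\alpha)_{\alpha<\kappa}\in\cto$, with $A_\alpha\subseteq\alpha$ for all $\alpha$. Then $A=j(\vec A)_\kappa$ belongs to $\cto$. The set $\{\alpha<\kappa:A_\alpha=A\cap\alpha\}$ lies in the normal measure. So it is stationary in $V$, and therefore in $\cto$.
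\end{proof}

In particular, if CH holds and there are $\omega+1$ Woodin cardinals, then Theorems~\ref{main} and~\ref{ineffable} show that every uncountable regular cardinal is ineffable, hence weakly compact, in $\cto$.

\section{Open questions}

\begin{enumerate}
\item Do large cardinals imply that every uncountable regular cardinal is measurable in $\cto$? By Theorem~\ref{ineffable}, the answer is the same for all regular cardinals above the continuum. Our proof for $\omega_1$ uses the fact that $\Lw$ can match a countable ordinal with a real coding it.
\item Do $\omega$ Woodin cardinals suffice in Theorem~\ref{main}? This is the only number not settled by Theorems~\ref{main} and~\ref{sharp}.
\item Under large cardinal assumptions, is $\omega_1^V$ the least measurable cardinal of $\cto$? Is there a second one?
\item Does Theorem~\ref{eliminate} extend to all levels of $\CAA$, as conjectured in \cite{MV}?
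\end{enumerate}

\end{document}
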